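\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
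\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ce}{\check{\mathrm{C}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\BB}{\mathrm{Bar}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title[Residues and Calabi--Yau structures]{Residues and Calabi--Yau Structures for Singularity Categories of Gorenstein Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a residue formula for Serre duality in the singularity category of a Gorenstein scheme whose singular locus is proper, of any dimension. If the dualising sheaf is trivial near that locus, the pairing lifts to a Calabi--Yau structure over any field, and in characteristic zero we write the whole cyclic cocycle in closed form. For isolated singularities the cocycle is explicit in every characteristic, and its leading term is Murfet's formula.
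\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A Serre functor $\mathbb S$ on a Hom-finite triangulated category $\cT$ comes with perfect pairings
\[
\cT(G,\mathbb S F)\otimes_k\cT(F,G)\lto k ,
\]
see \cite{BK}. When $\mathbb S$ is a shift and $\cT$ is the homotopy category of a dg category, one can ask for more. The pairing is given by a functional $\Theta_1$ on endomorphisms which kills commutators in cohomology. A \emph{Calabi--Yau structure} extends $\Theta_1$ to a cyclic cocycle $(\Theta_1,\Theta_2,\dots)$, where $\Theta_n$ is a function of $n$ morphisms. This cocycle is the input needed to construct cyclic $A_\infty$-models and topological conformal field theories \cite{KS,Costello}.

We are concerned with the singularity category $\Dsg(X)=\Db(\coh X)/\Perf(X)$ of Buchweitz and Orlov \cite{Buchweitz,Orlov}, for $X$ Gorenstein of dimension $d$. For a local ring $R$ with an isolated singularity, Auslander \cite{Auslander} proved that $[d-1]$ is a Serre functor, and Murfet \cite{Murfet} computed the pairing:
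\begin{equation}\label{eq:murfet}
\langle\psi,\phi\rangle=(-1)^{\binom{d+1}{2}}\,\zeta\begin{bmatrix}\tr(\psi\phi\,\lambda_1\cdots\lambda_d\,\partial)^0\\ t_1,\dots,t_d\end{bmatrix}.
\end{equation}
Here $\partial$ is the differential of a complete resolution, $\lambda_i$ is a null-homotopy for the parameter $t_i$, and $\zeta$ is a residue functional on local cohomology. For hypersurfaces this is the formula of Kapustin and Li \cite{KL}.

The Kapustin--Li pairing was lifted to a Calabi--Yau structure on matrix factorisations by Dyckerhoff and Murfet \cite{DM}, and Shklyarov \cite{Shklyarov} found explicit higher terms over $\mathbb C$. Matrix factorisations with non-isolated critical locus are treated in \cite{Preygel,BDLT}. Beyond hypersurfaces, Hanihara and Iyama \cite{HI} constructed a weak Calabi--Yau structure (a Hochschild cocycle, without cyclic symmetry) for isolated Gorenstein singularities and symmetric orders. Hanihara and Liu \cite[Theorem B]{HL} proved that a cyclic lift exists. For non-isolated singularities, Gao \cite[Theorem 1.6]{Gao} obtained a weak structure when $X$ is proper over a perfect field and has trivial dualising sheaf.

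Our aim is to obtain the full cyclic structure for non-isolated singularities, together with a formula for all of its terms. Let $Z\subseteq X$ be closed, and suppose we are in one of two situations:
\begin{itemize}
\item $X$ is quasi-projective and Gorenstein of pure dimension $d$, with dualising sheaf $\omega$, and $Z$ is proper over $k$;
\item $X$ is the spectrum of a $d$-dimensional Gorenstein local $k$-algebra with residue field $k$, $Z$ is the closed point, and $\omega=\cO_X$.
\end{itemize}
Let $\cT\subseteq\Dsg(X)$ consist of the objects which are perfect outside $Z$. This is all of $\Dsg(X)$ if $Z$ contains the singular locus.

Represent objects by bounded above complexes of vector bundles. Locally, we write a morphism as $a+\eps b$, where $a$ and $b$ are graded maps, $b$ has finitely many nonzero components, and $\eps$ is a symbol of degree $-1$ with $\eps^2=0$ and differential $\delta\eps=1$. Put
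\[
\tau(a+\eps b)=\str(b).
\]
Global morphisms are cochains of such expressions on a finite affine cover $(U_i)$, of which $m$ members together cover exactly $X\setminus Z$. On each of these $m$ members, each object of $\cT$ has an endomorphism $h_i$ with $\delta h_i=1$. Let $h=\sum s_ih_i$, where the $s_i$ are the coordinates on the nerve of the cover, and set
\begin{equation}\label{eq:chieta}
\chi=(1-\delta h)^m,\qquad \eta=h\sum_{r=0}^{m-1}(1-\delta h)^r .
\end{equation}
Write $\Res$ for the residue map $H^d_Z(X,\omega)\to k$, extended to cochains. Precise definitions are in Sections \ref{sec:prelim}--\ref{sec:param}.

\begin{theoremn}
\textup{(i)} The category $\cT$ has Serre functor $(-)\otimes\omega[d-1]$, with pairing
\[
\langle\psi,\phi\rangle=\Res\tau(\chi\,\psi\,\phi).
\]

\textup{(ii)} A trivialisation of $\omega$ on a neighbourhood of $Z$ determines a $(d-1)$-Calabi--Yau structure on the dg enhancement of $\cT$ which induces this pairing.

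\textup{(iii)} In characteristic zero, such a structure is given on Thom--Sullivan cochains by
\begin{equation}\label{eq:main}
\Theta_n(a_1,\dots,a_n)=(-1)^{n-1}\sum_{j=1}^n(-1)^{\nu_j}\Res\tau\big(\eta a_1\cdots\eta a_{j-1}\cdot\chi a_j\cdot\eta a_{j+1}\cdots\eta a_n\big),
\end{equation}
where $\nu_j=\sum_{i<j}(|a_i|-1)$.
\end{theoremn}

We prove this with coefficients in any sheaf of symmetric orders, so that the existence theorem of Hanihara and Liu is the case where $X$ is affine and $Z$ is finite. Part (i) covers every connected quasi-projective scheme for which the question of Serre duality arises: if $\Dsg(X)$ is Hom-finite, then $X$ is Gorenstein with proper singular locus (Proposition \ref{prop:converse}).

\medskip
\textbf{Isolated singularities.} For a local ring, (i) reduces to \eqref{eq:murfet}, including the sign. In characteristic zero the integrals in \eqref{eq:main} can be carried out, and each component of the cocycle becomes a finite sum of generalised fractions (Theorem \ref{thm:local}). A second formula works in every characteristic (Proposition \ref{prop:anychar}). None of the higher terms can be dispensed with: in characteristic zero and for $d\ge2$, every cocycle on complete resolutions which extends \eqref{eq:murfet} has $\Theta_n\neq0$ for all $n$ (Proposition \ref{prop:allorders}).

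In positive characteristic, outside the local case, we give a formula only for the leading term. We do not compare our cyclic classes with those of \cite{Shklyarov,HL}.

\medskip
\textbf{Outline.} Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:duality} we construct the enhancement and prove duality. The enhancement is a sheaf version of Vogel's complex for stable cohomology \cite{AV,CW}, except that we cone off the ideal of finite rank maps instead of dividing by it. This makes $\tau$ strictly cyclic. Obtaining a residue from the trace on such an ideal goes back to Tate \cite{Tate}, and related constructions appear in \cite{Gao,HL}. Section \ref{sec:param} studies $\chi$ and $\eta$, using Quillen's algebra cochains \cite{Quillen}. The theorem is proved in Section \ref{sec:cocycle}, and local rings are treated in Section \ref{sec:local}. The appendix shows that the hypotheses are necessary.

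\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a separated noetherian $k$-scheme of finite Krull dimension on which every coherent sheaf is a quotient of a vector bundle, and $Z\subseteq X$ is closed. Gradings are cohomological and the Koszul sign rule applies.

\subsection{Orders and dualising pairs}
Fix a \emph{symmetric order}: a coherent $\cO_X$-algebra $\Lambda$ with $\mathcal{E}xt^{>0}_{\cO_X}(\Lambda,\cO_X)=0$, and an $\cO_X$-linear form $\varrho:\Lambda\to\cO_X$ such that $\varrho(ab)=\varrho(ba)$ and $a\mapsto\varrho(a\,\cdot)$ identifies $\Lambda$ with its $\cO_X$-dual. The main case is $\Lambda=\cO_X$.

For a coherent locally projective right $\Lambda$-module $P$, the Hattori--Stallings trace followed by $\varrho$ gives $\tr:\mathcal{E}nd_\Lambda(P)\to\cO_X$. We have $\tr(ab)=\tr(ba)$, and this pairing identifies $\mathcal{H}om_\Lambda(Q,P)$ with the $\cO_X$-dual of $\mathcal{H}om_\Lambda(P,Q)$. Both facts reduce to $P=Q=\Lambda$. Let $\cT$ be the full subcategory of $\Dsg(\Lambda)=\Db(\coh\Lambda)/\Perf(\Lambda)$ of objects which are perfect on $X\setminus Z$.

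The next definition is a global form of the one in \cite[\S5.1]{Murfet}.

\begin{definition}\label{def:pair}
Let $X$ be Gorenstein. A \emph{dualising pair} of dimension $d$ along $Z$ is a line bundle $\omega$ with a linear map $\zeta:H^d_Z(X,\omega)\to k$, such that
\[
\Ext^{d-i}_X(M,\omega)\otimes_k H^i(X,M)\lto H^d_Z(X,\omega)\xrightarrow{\ \zeta\ }k
\]
is a perfect pairing of finite-dimensional spaces for all $i\in\mathbb Z$ and all coherent sheaves $M$ supported in $Z$.
\end{definition}

\begin{example}\label{ex:pairs}
(a) Let $X$ be of finite type and pure dimension $d$, with dualising sheaf $\omega$, and let $Z$ be proper. Then $Z$ is closed in a compactification of $X$, and Grothendieck duality on the compactification \cite{RD} supplies $\zeta$.

(b) Let $X=\Spec R$, and let $Z$ be a finite set of maximal ideals of height $d$ whose residue fields are finite over $k$. By local duality we may take $\omega=\cO_X$ and any $\zeta$ which is nonzero on the socle of $H^d_\mf(R)$ for each $\mf\in Z$.

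(c) If $(\omega,\zeta)$ is a dualising pair and $\omega$ is trivialised near $Z$, excision gives a dualising pair $(\cO_X,\zeta)$.
\end{example}

\subsection{Cochains}
Choose an affine open cover $(U_i)_{i\in A}$, with $A$ finite and ordered, such that $X\setminus Z=\bigcup_{i\in B}U_i$ for a subset $B\subseteq A$. For $\emptyset\ne I\subseteq A$ let $U_I=\bigcap_{i\in I}U_i$, and let $\Delta^I$ be the simplex with vertex set $I$. We use two dg algebras $\Omega(\Delta^I)$:
\begin{itemize}
\item normalised simplicial cochains with the cup product, where $s_i$ denotes the indicator function of the vertex $i$;
\item in characteristic zero, polynomial differential forms, where $s_i$ denotes the barycentric coordinate.
\end{itemize}
In both cases $\sum_{i\in I}s_i=1$, and $s_i$ vanishes on faces not containing $i$.

For a complex of presheaves $\cM$, let $\E(\cM)$ be the complex of families $x_I\in\Omega(\Delta^I)\otimes_k\cM(U_I)$ such that $x_I|_{\Delta^J}=x_J|_{U_I}$ for $J\subseteq I$. The first choice of $\Omega$ gives the \v Cech complex $\Ce(\cM)$, and the second gives the Thom--Sullivan complex $\Th(\cM)$. Let $\E_Z(\cM)$ be the subcomplex where $x_I=0$ for all $I\subseteq B$. A section $y\in\cM(U_i)$ defines an element $s_iy\in\E(\cM)$, whose components with $i\notin I$ are zero.

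We use the following standard facts; see \cite{NA} for Thom--Sullivan cochains. Integration over simplices gives quasi-isomorphisms $\Th\to\Ce$ and $\Th_Z\to\Ce_Z$, which respect products on cohomology. If $\cM(U_I)$ is acyclic for all $I\subseteq B$, then $\E_Z(\cM)\to\E(\cM)$ is a quasi-isomorphism. If the terms of $\cM$ are sheaves without higher cohomology on affine opens, then $\E(\cM)$ and $\E_Z(\cM)$ compute $H^*(X,\cM)$ and $H^*_Z(X,\cM)$. No boundedness is needed here, since $X$ has finite cohomological dimension.

Given a dualising pair, extend $\zeta$ linearly from cocycles to $\Ce^d_Z(\omega)$, and by zero to the other degrees. We denote this functional by $\Res$, and likewise its composite with integration $\Th_Z(\omega)\to\Ce_Z(\omega)$. It vanishes on the coboundaries of $\E_Z(\omega)$.

\subsection{Calabi--Yau structures}
For a dg category $\cA$ over $k$, let $\CC(\cA)$ be the direct sum total complex of its cyclic bicomplex \cite{Loday}. Each $\cA(F,F)$ is a subcomplex of the zeroth column, which is the Hochschild complex. The \emph{leading term} $\Theta_1$ of a chain map $\Theta:\CC(\cA)\to k[-e]$ is its restriction to these subcomplexes. The homotopy class of $\Theta$ is a (right) \emph{$e$-Calabi--Yau structure} if $(\psi,\phi)\mapsto\Theta_1(\psi\phi)$ is a perfect pairing of $H^{e-i}\cA(G,F)$ with $H^i\cA(F,G)$ for all $F$, $G$ and $i$.

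A \emph{strict trace} is a family of chain maps out of the complexes $\cA(F,F)$ which kills graded commutators. Extended by zero, it is a chain map on $\CC(\cA)$.

\section{Duality in the singularity category}\label{sec:duality}

By a \emph{resolution} we mean a bounded above complex $(F,\partial)$ of coherent locally projective $\Lambda$-modules with bounded cohomology. Every object of $\Db(\coh\Lambda)$ is isomorphic to one. For resolutions $F$ and $G$ define complexes of sheaves by
\[
\cH(F,G)^n=\prod_j\mathcal{H}om_\Lambda(F^j,G^{j+n}),\qquad
\cI(F,G)^n=\bigoplus_j\mathcal{H}om_\Lambda(F^j,G^{j+n}),
\]
with $\delta a=\partial a-(-1)^{|a|}a\partial$. Then $\cI$ is a two-sided dg ideal in the sheaf of dg categories $\cH$. Let $k[\eps]$ be the dg algebra with $|\eps|=-1$, $\eps^2=0$ and $\delta\eps=1$.

\begin{definition}
Let $\cS=\cH\oplus\eps\cI$, a sheaf of dg subcategories of $k[\eps]\otimes_k\cH$. Thus $\delta(a+\eps b)=\delta a+b-\eps\,\delta b$, and there is an exact sequence
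\begin{equation}\label{eq:ses}
0\lto\cH\lto\cS\lto\cI[1]\lto0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sheaves}
The terms of $\cH(F,G)$, $\cI(F,G)$ and $\cS(F,G)$ have no higher cohomology on affine opens. Their cohomology sheaves are quasi-coherent, and are coherent if $X$ is Gorenstein. If $F$ or $G$ is perfect on an affine open $U$, then $\cS(F,G)(U)$ is acyclic.
\end{lemma}

\begin{proof}
For a sum or product of quasi-coherent sheaves, the augmented \v Cech complex of a finite affine cover of an affine open is exact. Cartan's criterion gives the first claim.

Over $U=\Spec R$, write $\Lambda,F,G$ also for their sections. Then
\[
\cH(F,G)(U)\simeq\RHom_\Lambda(F,G),\qquad \cI(F,G)(U)\simeq G\otimes^{\mathbb L}_\Lambda\RHom_\Lambda(F,\Lambda).
\]
The cohomology of both complexes commutes with localisation, and that of the first is finitely generated in each degree. If $R$ is Gorenstein, then $\RHom_\Lambda(F,\Lambda)\simeq\RHom_R(F,R)$ has bounded finitely generated cohomology, so the second also has finitely generated cohomology in each degree. The claims for $\cS$ follow from \eqref{eq:ses}.

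A resolution which is perfect on $U$ is homotopy equivalent there to a bounded one. If $F$ or $G$ is bounded, then $\cI=\cH$ and multiplication by $\eps$ contracts $\cS$.
\end{proof}

\begin{proposition}\label{prop:model}
The dg category of resolutions with morphism complexes $\E(\cS(F,G))$ is the dg quotient of $\Db(\coh\Lambda)$ by $\Perf(\Lambda)$. In particular
\[
H^n(X,\cS(F,G))\cong\Hom_{\Dsg(\Lambda)}(F,G[n]),
\]
compatibly with composition.
\end{proposition}

\begin{proof}
The complex $\cH(F,G)$ represents the derived sheaf Hom, so $\E(\cH)$ is the usual enhancement of $\Db(\coh\Lambda)$. By Lemma \ref{lem:sheaves} the dg functor $\E(\cH)\to\E(\cS)$ kills perfect objects. It therefore factors through the dg quotient \cite{Drinfeld}, and it remains to compare morphism spaces.

Fix $F$ and $G$. The long exact sequence
\[
\cdots\lto H^n\E(\cI(F,G'))\lto\Hom_{\Db}(F,G'[n])\lto H^n\E(\cS(F,G'))\lto\cdots
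\]
is functorial in $G'\in\Db(\coh\Lambda)$, as it comes from dg modules over $\E(\cH)$. Take the filtered colimit over all morphisms $G\to G'$ with perfect cone. The middle term becomes $\Hom_{\Dsg}(F,G[n])$, and the right term is constant.

The left term becomes zero. Indeed, an element of $\E(\cI(F,G'))$ involves only finitely many terms of $G'$. It is therefore killed by the projection of $G'$ onto its brutal truncation $(G')^{\le-q}$ for large $q$, and this projection has perfect cone.
\end{proof}

For $b\in\cI(F,F)$ of degree zero put $\str(b)=\sum_j(-1)^j\tr(b^j)$, and put $\str(b)=0$ in other degrees. Define $\tau:\cS(F,F)\to\cO_X[1]$ by $\tau(a+\eps b)=\str(b)$.

\begin{lemma}\label{lem:trace}
The map $\tau$ is a strict trace.
\end{lemma}

\begin{proof}
The supertrace kills the graded commutator of an element of $\cH$ with an element of $\cI$. Hence $\tau\delta(a+\eps b)=-\str[\partial,b]=0$. Since $\eps$ is graded central, the coefficient of $\eps$ in $[a+\eps b,a'+\eps b']$ is $[b,a']\pm[a,b']$, which also has supertrace zero.
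\end{proof}

From now until the appendix, $X$ is Gorenstein and $(\omega,\zeta)$ is a dualising pair of dimension $d$ along $Z$. In the affine case, the existence of an isomorphism as in the next proposition is due to Hanihara and Iyama \cite[Theorem 3.2]{HI}. We need to know that $\tau$ induces one.

\begin{proposition}\label{prop:localdual}
The pairing $(y,x)\mapsto\tau(yx)$ induces an isomorphism
\[
\cS(G,F)\lto\mathrm R\mathcal{H}om_{\cO_X}(\cS(F,G),\cO_X)[1]
\]
in the derived category of $\cO_X$-modules.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sheaves} we may check this on sections over an affine open $\Spec R$. Write $\cH,\cI$ for the complexes of sections attached to $(F,G)$, and $\cH',\cI'$ for those attached to $(G,F)$. Let $R\to J$ be a finite injective resolution, and put $M^\dagger=\Hom_R(M,J)$.

The pairing vanishes on $\cH'\otimes\cH$. It therefore maps the sequence \eqref{eq:ses} for $(G,F)$ to the shifted dual of the sequence for $(F,G)$. Up to shift and sign, the outer maps are
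\[
f:\cH'\lto\cI^\dagger,\qquad g:\cI'\lto\cH^\dagger ,
\]
both induced by the supertrace of a composite. It suffices to show that these are quasi-isomorphisms.

The dual of a direct sum is the product of the duals, so $\cH'\to\Hom_R(\cI,R)$ is an isomorphism of complexes. Each term of $\cI$ is a direct summand of a direct sum of copies of $\Lambda$, so $\Ext_R^{>0}(\cI^n,R)=0$. As $J$ is bounded, $\Hom_R(\cI,R)\to\cI^\dagger$ is a quasi-isomorphism. Thus $f$ is a quasi-isomorphism, and by symmetry so is $f':\cH\to(\cI')^\dagger$.

Finally, $g$ is the biduality map $\cI'\to(\cI')^{\dagger\dagger}$ followed by $(f')^\dagger$. Biduality holds for every complex with finitely generated cohomology modules, bounded or not \cite[V.2.1]{RD}, and $\cI'$ is such a complex by Lemma \ref{lem:sheaves}.
\end{proof}

For $F,G\in\cT$ the complex $\cS(F,G)$ is acyclic outside $Z$, and $\cS(G,F\otimes\omega)=\cS(G,F)\otimes\omega$. So we may define $\langle-\rangle$ to be the composite
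\begin{equation}\label{eq:tracemap}
\cT(F,F\otimes\omega[d-1])\cong H^{d-1}_Z(X,\cS(F,F)\otimes\omega)\xrightarrow{\ \tau\ }H^d_Z(X,\omega)\xrightarrow{\ \zeta\ }k .
\end{equation}

\begin{theorem}\label{thm:duality}
For $F,G\in\cT$ and $i\in\mathbb Z$, the formula $\langle\psi,\phi\rangle=\langle\psi\phi\rangle$ defines a perfect pairing of finite-dimensional spaces
\[
\cT(G,F\otimes\omega[d-1-i])\otimes_k\cT(F,G[i])\lto k ,
\]
and $\langle\psi\phi\rangle=(-1)^{|\psi||\phi|}\langle(\phi\otimes1)\psi\rangle$. Thus $(-)\otimes\omega[d-1]$ is a Serre functor.
\end{theorem}

\begin{proof}
For a complex $K$ with coherent cohomology supported in $Z$, the functional $\zeta$ gives a natural map
\[
\Ext_X^{d-i}(K,\omega)\lto\Hom_k(H^i(X,K),k).
\]
By Definition \ref{def:pair} and d\'evissage, this is an isomorphism of finite-dimensional spaces when $K$ is bounded. For fixed $i$ both sides depend only on a bounded truncation of $K$, because $X$ has finite cohomological dimension and $\omega$ has finite injective dimension. So the same holds for all $K$.

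Take $K=\cS(F,G)$. Proposition \ref{prop:localdual} identifies the left side with $H^{d-1-i}(X,\cS(G,F)\otimes\omega)$. It identifies the pairing, up to sign, with the cup product followed by composition, $\tau$ and $\zeta$. By Proposition \ref{prop:model} this is the pairing in the statement.

The symmetry follows from Lemma \ref{lem:trace} and the graded commutativity of the cup product on cohomology with supports. Naturality in $G$ is clear. The symmetry gives naturality in $F$, and compatibility with suspension when applied to the canonical isomorphisms of degree $\pm1$ between $F$ and $F[1]$.
\end{proof}

The isomorphism in \eqref{eq:tracemap} asks us to move a cocycle until it is supported on $Z$. We now do this explicitly.

\section{Parametrices}\label{sec:param}

Let $\cD$ be the dg category of resolutions which are perfect outside $Z$, with $\cD(F,G)=\E(\cS(F,G))$. It is an enhancement of $\cT$. The complexes $\cD_Z(F,G)=\E_Z(\cS(F,G))$ form a two-sided dg ideal, and each inclusion $\cD_Z(F,G)\subseteq\cD(F,G)$ is a quasi-isomorphism.

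Extend $\tau$ to cochains by $\tau(\xi\otimes x)=\xi\otimes\tau(x)$. The resulting map $\cD(F,F)\to\E(\cO_X)$ has degree one, commutes with $\delta$, and sends $\cD_Z$ into $\E_Z(\cO_X)$. When $\E=\Th$ it kills graded commutators, because differential forms are graded commutative.

For each object $F$ and each $i\in B$, Lemma \ref{lem:sheaves} provides $h_i\in\cS(F,F)(U_i)$ with $\delta h_i=1$. Writing $h_i=\lambda+\eps b$, this says that $\partial\lambda+\lambda\partial=1-b$ with $b$ of finite rank. We therefore call $h_i$ a \emph{parametrix}. Put $h=\sum_{i\in B}s_ih_i$ and $m=|B|$, and define $\chi,\eta\in\cD(F,F)$ by \eqref{eq:chieta}.

\begin{lemma}\label{lem:cutoff}
We have $\delta\chi=0$, $\delta\eta=1-\chi$ and $\chi\in\cD_Z(F,F)$.
\end{lemma}

\begin{proof}
The element $e=1-\delta h$ is closed, and $\delta\eta=(1-e)\sum_{r<m}e^r=1-e^m$. For $I\subseteq B$,
\[
e_I=1-\sum_{i\in I}s_i-\sum_{i\in I}(\delta s_i)h_i=-\sum_{i\in I}(\delta s_i)h_i .
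\]
This has degree one along $\Delta^I$. Since $\dim\Delta^I<m$, we get $e_I^m=0$.
\end{proof}

For the rest of this section $k$ has characteristic zero and $\E=\Th$. We recall the formalism of \cite{Quillen}. The bar construction $\BB$ of $\cD$ is spanned by composable words $[a_1|\cdots|a_n]$ of degree $\sum(|a_i|-1)$, with one empty word for each object. With $\nu_j=\sum_{i<j}(|a_i|-1)$, its differential is
\[
b'[a_1|\cdots|a_n]=-\sum_{j\le n}(-1)^{\nu_j}[\cdots|\delta a_j|\cdots]-\sum_{j<n}(-1)^{\nu_{j+1}}[\cdots|a_ja_{j+1}|\cdots].
\]
If $n\ge1$ and $a_1\cdots a_n$ is an endomorphism, let $N[a_1|\cdots|a_n]$ be the sum of the $n$ rotations of the word, with Koszul signs. These elements span a subcomplex $\BB^\natural$. The map $N$ identifies it with a shift of Connes' complex, which is a quasi-isomorphic quotient of $\CC(\cD)$. So a cyclic cocycle can be given as a functional $\Theta$ on $\BB^\natural$ with $\Theta b'=0$. Its components are $\Theta_n(a_1,\dots,a_n)=\Theta(N[a_1|\cdots|a_n])$.

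An \emph{algebra cochain} is a linear map taking each word to a morphism of $\cD$ with the same source and target. Algebra cochains form a dg algebra, with
\[
(fg)(w)=\sum_{w=w'w''}(-1)^{|g||w'|}f(w')g(w''),\qquad Df=\delta f-(-1)^{|f|}fb' .
\]
Write $\tau^\natural(f)$ for the restriction of $\tau\circ f$ to $\BB^\natural$. Since $\tau$ kills commutators and the elements of $\BB^\natural$ are invariant under rotation, we have
\begin{equation}\label{eq:quillen}
\tau^\natural(fg)=(-1)^{|f||g|}\tau^\natural(gf),\qquad
\tau^\natural(Df)=\delta\tau^\natural(f)-(-1)^{|f|}\tau^\natural(f)b' .
\end{equation}

Let $\theta$ be the algebra cochain of degree one with $\theta[a]=a$ which vanishes on all other words. It satisfies $D\theta=-\theta^2$. Regard $\chi$ and $\eta$ as algebra cochains supported on empty words, and put
\[
u=1+\eta\theta .
\]
This has degree zero, and the power series for $u^{-1}$ and $\log u$ are finite on each word.

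\begin{lemma}\label{lem:gauge}
We have $\tau^\natural(\chi\theta u^{-1})=\tau^\natural(\theta)-\tau^\natural(D\log u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cutoff}, $Du=(1-\chi)\theta+\eta\theta^2=u\theta-\chi\theta$. Hence
\[
\chi\theta u^{-1}=u\theta u^{-1}-(Du)u^{-1}.
\]
By \eqref{eq:quillen} we have $\tau^\natural(u\theta u^{-1})=\tau^\natural(\theta)$, and $\tau^\natural(D(x^n))=n\,\tau^\natural((Dx)x^{n-1})$ for $x=\eta\theta$. Summing the latter with coefficients $(-1)^{n-1}/n$ gives $\tau^\natural(D\log u)=\tau^\natural((Du)u^{-1})$.
\end{proof}

Thus $u$ is a gauge transformation which carries $\theta$ into the ideal $\cD_Z$. It plays the role of an explicit excision map in cyclic homology (compare \cite{Wodzicki}).

\section{Computing the cocycle}\label{sec:cocycle}

Together with Example \ref{ex:pairs}, the three theorems of this section prove the three parts of the theorem in the introduction.

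\begin{theorem}\label{thm:pairing}
For either kind of cochains, the pairing of Theorem \ref{thm:duality} is given on cocycles by $\langle\psi,\phi\rangle=\Res\tau(\chi\psi\phi)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cutoff}, $\chi\psi\phi$ is a cocycle of $\E_Z(\cS(F,F)\otimes\omega)$, and it differs from $\psi\phi$ by $\delta(\eta\psi\phi)$. Now apply \eqref{eq:tracemap}.
\end{proof}

From now on $\omega=\cO_X$.

\begin{theorem}\label{thm:exist}
Over any field, $\cD$ has a $(d-1)$-Calabi--Yau structure whose leading term induces $\langle-\rangle$.
\end{theorem}

\begin{proof}
Use \v Cech cochains. For $W\subseteq X$ open, let $\cD(W)$ have the same objects as $\cD$, with morphisms the \v Cech complexes of $\cS$ for the cover $(U_i\cap W)$. This is a presheaf of dg categories with $\cD(X)=\cD$. For $W$ affine, the natural dg functor $\cS(W)\to\cD(W)$ is a quasi-isomorphism on morphism complexes, by Lemma \ref{lem:sheaves}. Applying $\CC$ over each open set, we obtain
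\begin{equation}\label{eq:zigzag}
\CC(\cD)\to\Ce\big(\CC(\cD(-))\big)\leftarrow\Ce\big(\CC(\cS(-))\big)\leftarrow\Ce_Z\big(\CC(\cS(-))\big)\xrightarrow{\Res\tau}k[1-d].
\end{equation}
The last arrow is a chain map, because $\tau$ is a strict trace on each $\cS(W)$ and commutes with restriction. The first backward arrow is a quasi-isomorphism, because every $U_I$ is affine. For $I\subseteq B$ all morphism complexes of $\cS(U_I)$ are acyclic, and hence so is $\CC(\cS(U_I))$. Thus the second backward arrow is a quasi-isomorphism too. As $k$ is a field, \eqref{eq:zigzag} determines a chain map $\Theta:\CC(\cD)\to k[1-d]$ up to homotopy.

To find its leading term, replace each cyclic complex in \eqref{eq:zigzag} by the subcomplex of endomorphisms of an object $F$. The first two arrows become the two augmentations of the double \v Cech complex of $\cS(F,F)$. These agree on cohomology: after passing to a flasque resolution, every class is represented by a global section, and on global sections they coincide. The remaining arrows give \eqref{eq:tracemap}. So $\Theta_1$ induces $\langle-\rangle$, which is nondegenerate by Theorem \ref{thm:duality}.
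\end{proof}

\subsection{The case of characteristic zero}
Let $k$ have characteristic zero and $\E=\Th$.

\begin{theorem}\label{thm:formula}
The functional $\Theta=\Res\tau^\natural(\chi\theta u^{-1})$ is a $(d-1)$-Calabi--Yau structure on $\cD$, with components \eqref{eq:main}. Its class is the unique one which restricts on $\cD_Z$ to the class of the strict trace $\Res\tau$. In particular the class is independent of the parametrices.
\end{theorem}

\begin{proof}
Put $\Phi=\tau^\natural(\chi\theta u^{-1})$. It takes values in $\Th_Z(\cO_X)$, since $\chi$ lies in the ideal $\cD_Z$. By Lemma \ref{lem:gauge} and \eqref{eq:quillen},
\[
\delta\Phi+\Phi b'=\tau^\natural\big(D(\theta-D\log u)\big)=-\tau^\natural(\theta^2)=0,
\]
the last step because $\theta$ is odd. Therefore $\Theta b'=-\Res\delta\Phi=0$.

Since $\eta\theta$ has degree zero,
\[
(\chi\theta u^{-1})[a_1|\cdots|a_n]=(-1)^{n-1}\chi a_1\,\eta a_2\cdots\eta a_n .
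\]
Put $\nu'_j=\sum_{i\ge j}(|a_i|-1)$. The rotation which begins with $a_j$ occurs in $N[a_1|\cdots|a_n]$ with sign $(-1)^{\nu_j\nu'_j}$. Moving $\eta a_1\cdots\eta a_{j-1}$ back to the front inside $\tau$ contributes $(-1)^{\nu_j(\nu'_j+1)}$. This gives \eqref{eq:main}. In particular $\Theta_1(a)=\Res\tau(\chi a)$, which is nondegenerate by Theorems \ref{thm:duality} and \ref{thm:pairing}.

On words in $\cD_Z$, the map $\tau^\natural(\log u)$ takes values in $\Th_Z(\cO_X)$. On such words Lemma \ref{lem:gauge} therefore gives
\[
\Theta=\Res\tau^\natural(\theta)+\Res\tau^\natural(\log u)\,b' ,
\]
so $\Theta$ restricts to the class of $\Res\tau$. Finally, $\cD_Z\subseteq\cD$ induces a quasi-isomorphism on $\BB^\natural$: filter by length, and use that invariants of finite groups are exact in characteristic zero. This proves uniqueness.
\end{proof}

If $X$ is proper we may take $Z=X$ and $B=\emptyset$. Then $\chi=1$ and $\eta=0$, and all higher terms vanish.

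\begin{corollary}
Let $X$ be projective and Gorenstein of pure dimension $d$ over a field of characteristic zero, with trivial dualising sheaf. Then $\Dsg(X)$ has a dg enhancement on which a strict trace is a $(d-1)$-Calabi--Yau structure.
\end{corollary}

\begin{example}
Let $Y$ be a smooth complex projective variety of positive dimension, and $V$ a vector bundle of rank $r\ge3$ on $Y$ with $\det V\cong\omega_Y$. Let $X$ be the quotient of the total space of $V$ by the scalar action of $\mu_r$. This action preserves the volume form, so $X$ is Gorenstein with trivial dualising sheaf. Its singular locus is $Y$, and its transversal singularity is the cone over the $r$-th Veronese embedding of $\mathbb P^{r-1}$. So $X$ is not proper, and its singularities are neither isolated nor hypersurface singularities. Formula \eqref{eq:main} gives a Calabi--Yau structure of dimension $\dim Y+r-1$ on $\Dsg(X)$.
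\end{example}

\section{Isolated singularities}\label{sec:local}

Let $(R,\mf)$ be a Gorenstein local $k$-algebra of dimension $d$ with residue field finite over $k$. Take $X=\Spec R$, $Z=\{\mf\}$, and $\zeta$ as in Example \ref{ex:pairs}(b). If $\Lambda=R$ has an isolated singularity then $\cT=\Dsg(R)$, but we need not assume this.

For a system of parameters $t_1,\dots,t_d$, use the cover $U_0=X$, $U_i=D(t_i)$, with $A=\{0,\dots,d\}$ and $B=\{1,\dots,d\}$. Then $\Ce_Z(\cO_X)$ is the stable Koszul complex with its differential negated. The class of the top cochain $r/(t_1^{e_1}\cdots t_d^{e_d})$ is thus the generalised fraction $[\,r\,/\,t_1^{e_1},\dots,t_d^{e_d}\,]$, with the sign convention of \cite[\S4]{Murfet}. We regard $\zeta$ as a functional on $R[(t_1\cdots t_d)^{-1}]$. It kills every fraction whose denominator omits some $t_i$.

Write $\cS_R$ for the dg category $\cS(X)$ on the objects of $\cD$. As $X$ is affine, the inclusion of constant cochains $\cS_R\to\cD$ is a quasi-equivalence. The module $H^0\cS_R(F,F)$ has finite length, so we may choose each $h_i$ to be an element of $\cS_R(F,F)$ divided by a power of $t_i$. A formula involves only finitely many objects at a time. After replacing the $t_i$ by powers we may therefore write
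\[
h_i=\ell_i/t_i,\qquad \ell_i\in\cS_R(F,F),\qquad\delta\ell_i=t_i .
\]

\begin{lemma}\label{lem:leading}
For a cocycle $\alpha\in\cS_R(F,F)$ of degree $d-1$,
\[
\langle\alpha\rangle=(-1)^{\binom{d+1}{2}}\,\zeta\begin{bmatrix}\tau(\ell_1\cdots\ell_d\,\alpha)\\ t_1,\dots,t_d\end{bmatrix}.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:pairing} with \v Cech cochains. We have $\chi=(s_0-\sum_{i\ge1}(\delta s_i)h_i)^d$. Its value on the top simplex is
\[
(-1)^{d+\binom d2}\,h_1(h_2-h_1)\cdots(h_d-h_{d-1}).
\]
The only monomial here which contains every $h_i$ is $h_1\cdots h_d$. The others are killed by $\zeta$.
\end{proof}

\begin{corollary}\label{cor:murfet}
For $\Lambda=R$, the pairing of Theorem \ref{thm:duality} is given on complete resolutions by \eqref{eq:murfet}.
\end{corollary}

\begin{proof}
For an acyclic complex $T$ of finite free modules put $F=T/T^{\ge1}$. Let $P$ and $P_0$ be the graded projections of $T$ onto $T^{\le0}$ and $T^0$. For a homogeneous map $a$ between two such complexes put
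\[
\hat a=PaP-(-1)^{|a|}\eps\,Pa\partial P_0 .
\]
From $P\partial=P\partial P$ and $(1-P)\partial P=\partial P_0$ we find
\[
\delta(PaP)=P(\delta a)P+(-1)^{|a|}Pa\partial P_0,\qquad \delta(Pa\partial P_0)=P(\delta a)\partial P_0 .
\]
So $a\mapsto\hat a$ is a chain map, and $\hat1=1$. On cohomology it is Buchweitz's equivalence \cite{Buchweitz}, which is given by truncation. Indeed, the $\eps$-term vanishes if $|a|\ge0$. If $|a|<0$ it vanishes after projecting the target to degrees $\le|a|$, and this projection is invertible in $\Dsg(R)$.

Given $\lambda_i$ with $\delta\lambda_i=t_i$ we may thus take $\ell_i=\hat\lambda_i=P\lambda_iP+\eps\lambda_i\partial P_0$. Let $\alpha=\psi\phi$. If $d\ge1$ then $\hat\alpha=P\alpha P$. In $\hat\alpha\ell_1\cdots\ell_d$ only the $\eps$-term of $\ell_d$ survives, because $P_0\lambda_iP=0$, and $\eps$ moves to the front past a map of degree zero. Hence
\[
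\tau(\ell_1\cdots\ell_d\,\hat\alpha)=\tau(\hat\alpha\,\ell_1\cdots\ell_d)=\tr(\alpha\lambda_1\cdots\lambda_d\partial)^0 .
\]
If $d=0$ then $\hat\alpha=P\alpha P+\eps\alpha\partial P_0$, and the same equality holds. Now apply Lemma \ref{lem:leading}.
\end{proof}

We turn to the higher terms. They are sums over triples $(\mathbf i,\mathbf r,\pi)$, where $\mathbf i\in\{1,\dots,d\}^n$, $\mathbf r\in\mathbb Z_{\ge0}^n$ has sum $d-1$, and $\pi\in S_d$. Given a triple, let $c_p$ be the number of entries of $\mathbf i$ equal to $p$. Cut the word $\ell_{\pi(2)}\cdots\ell_{\pi(d)}$ into consecutive blocks $L_1,\dots,L_n$ of lengths $r_1,\dots,r_n$. In a product, each $\ell_p$ is taken on the object at which it is inserted.

\begin{theorem}\label{thm:local}
Let $k$ have characteristic zero and $d\ge1$. On $\cS_R$ the Calabi--Yau structure of Theorem \ref{thm:formula} is represented by the cyclic cocycle
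\begin{multline*}
\Theta'_n(a_1,\dots,a_n)=\frac{(-1)^{n-1+\binom{d+1}{2}}}{(n+d-1)!}\sum_{\mathbf i,\mathbf r,\pi}(-1)^{\sum_jr_j\nu_j}\sgn(\pi)\,c_1!\cdots c_d!\\
\times\zeta\begin{bmatrix}t_{\pi(1)}\,\tau\big(\ell_{i_1}L_1a_1\cdots\ell_{i_n}L_na_n\big)\\ t_1^{c_1+1},\dots,t_d^{c_d+1}\end{bmatrix}.
\end{multline*}
\end{theorem}

\begin{proof}
Here $\Res=\zeta\int_{\Delta^A}$, which makes sense on all of $\Th(\cO_X)$. On words in $\cS_R$, the values of $\tau^\natural(\theta)$ are $0$-forms and have integral zero. By Lemma \ref{lem:gauge} and \eqref{eq:quillen}, $\Theta$ therefore differs by a coboundary from
\[
\Theta'=-\zeta\int_{\Delta^A}\delta\tau^\natural(\log u)=-\zeta\int_{\Delta^B}\tau^\natural(\log u).
\]
The second equality is Stokes' theorem: the face which omits a vertex $i\ge1$ contributes a fraction without $t_i$ in its denominator. The $n$ rotations of a word contribute equally to $\tau^\natural(\log u)$, so
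\[
\Theta'_n(a_1,\dots,a_n)=(-1)^n\,\zeta\int_{\Delta^B}\tau(\eta a_1\cdots\eta a_n).
\]

On $\Delta^B$ we have $\eta=h\sum_r(-w)^r$, where $w=\sum_i\ud s_i\,h_i$. The top degree part of the integrand is thus
\[
(-1)^{d-1}\sum_{\mathbf r}\tau(hw^{r_1}a_1\cdots hw^{r_n}a_n).
\]
Expand each $h$ and each $w$, and move the one-forms to the left. If the $p$-th one-form comes from $w^{r_j}$, it passes morphisms of total parity $p+\nu_j$. The resulting sign is $(-1)^{\binom d2+\sum r_j\nu_j}$. The formula now follows from $h_i=\ell_i/t_i$ and Dirichlet's integral
\[
\int_{\Delta^B}s_1^{c_1}\cdots s_d^{c_d}\,\ud s_{\pi(2)}\cdots\ud s_{\pi(d)}=\sgn(\pi)\frac{c_1!\cdots c_d!}{(n+d-1)!}.\qedhere
\]
\end{proof}

To avoid denominators we contract the cyclic complex itself, by a perturbation series of the kind used in \cite{Murfet,DM}. Define the \emph{weight} of a cyclic chain to be its number of tensor factors plus the index of its column. The differential of $\CC$ is $\delta+\beta$, where $\delta$ is induced by the differentials of the morphism complexes and $\beta$ lowers the weight by one.

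For $W\subseteq U_i$, let $\sigma_i$ be the operator on $\CC(\cS(W))$ which multiplies the first tensor factor on the left by $h_i$, with the sign that makes $\delta\sigma_i+\sigma_i\delta=1$. Put
\[
H_i=\sigma_i\sum_{r\ge0}(-1)^r(\beta\sigma_i+\sigma_i\beta)^r .
\]
This sum is finite on each chain.

\begin{proposition}\label{prop:anychar}
Over any field, $(-1)^{\binom{d+1}2}\zeta\circ\tau\circ H_1\cdots H_d$ is a $(d-1)$-Calabi--Yau structure on $\cS_R$. Its leading term is the formula of Lemma \ref{lem:leading}.
\end{proposition}

\begin{proof}
The graded commutator $[\delta+\beta,\sigma_i]=1+\beta\sigma_i+\sigma_i\beta$ is an invertible chain map, and $H_i$ is $\sigma_i$ times its inverse. Hence $[\delta+\beta,H_i]=1$. Since $\tau(\delta+\beta)=0$, it follows that
\[
\tau H_1\cdots H_d(\delta+\beta)=\sum_i\pm\,\tau H_1\cdots H_{i-1}H_{i+1}\cdots H_d .
\]
On $\CC(\cS_R)$ the $i$-th summand is defined without inverting $t_i$, so $\zeta$ kills it. Thus we have a cocycle. On chains of weight one, $H_i$ is multiplication by $h_i$. This gives the leading term, which is nondegenerate by Theorem \ref{thm:duality}.
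\end{proof}

Now let $\Lambda=R$. Let $T$ be a complete resolution of a nonzero object of $\cT$, and put $F=T/T^{\ge1}$.

\begin{proposition}\label{prop:allorders}
Let $k$ have characteristic zero and $d\ge2$. Let $\Theta$ be a cocycle on the Hochschild chain complex of the dg algebra $\End_R(T)$, or of $\cS_R(F,F)$, whose leading term is nonzero on $H^{d-1}$. Then for every $n\ge1$, $\Theta$ is nonzero on chains with exactly $n$ tensor factors.
\end{proposition}

\begin{proof}
Let $\cA=\End_R(T)$ in the first case and $\cA=\End_R(F)\subseteq\cS_R(F,F)$ in the second. There is a cocycle $\alpha\in\cA$ of degree $d-1$ with $\Theta(\alpha)\ne0$. In the second case this follows from the proof of Corollary \ref{cor:murfet}.

Let $Q\in\cA^0$ act as $j$ on the term of degree $j$, so that $[Q,a]=|a|a$. Write the Hochschild differential as $b+\delta$. Inner derivations act trivially on the $b$-homology \cite[1.3.3]{Loday}, and $[Q,-]$ acts on $a_1\otimes\cdots\otimes a_n$ by its internal degree $\sum|a_i|$. So $b$ is exact in every nonzero internal degree.

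Put $z_1=\alpha$. Suppose that $z_n$ has $n$ factors and internal degree $d+n-2>0$, and that $bz_n=\delta z_n=0$. Write $z_n=by$ and put $z_{n+1}=-\delta y$. Then $bz_{n+1}=\delta z_n=0$ and $\delta z_{n+1}=0$, while $z_n-z_{n+1}=(b+\delta)y$. By induction $\Theta(z_n)=\Theta(\alpha)\ne0$ for all $n$.
\end{proof}

\begin{example}
For $d=1$, Theorem \ref{thm:local} reads
\[
\Theta'_n(a_1,\dots,a_n)=(-1)^n\zeta\big[\,\tau(\ell a_1\cdots\ell a_n)\,/\,t^n\,\big].
\]
Take $R=k[[x,y]]/(xy)$ and $t=x+y$, and let $F=(\cdots\xrightarrow{y}R\xrightarrow{x}R)$ resolve $R/(x)$. Let $\lambda:F^j\to F^{j-1}$ and $v:F^{j-1}\to F^j$ be the identity of $R$ for $j\le0$. Then $\ell=\lambda+\eps yP_0$. The element $\ell v=1-P_0+\eps yP_0v$ is idempotent, and $\tau(\ell v\ell)=\tau(\ell)=y$. Since $y^n=yt^{n-1}$, we get
\[
\Theta'_n(v,\dots,v,y^{n-1})=(-1)^n\zeta\big[\,y\,/\,t\,\big].
\]
This is nonzero for every $n$, because $[\,y\,/\,t\,]$ generates the socle of $H^1_\mf(R)$.
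\end{example}

\appendix
\section{Finiteness of morphism spaces}

Orlov \cite{Orlov} showed that a Gorenstein scheme with proper singular locus has a Hom-finite singularity category. We record the converse. Its main input is a theorem of Avramov and Veliche \cite[\S6]{AV}: a noetherian local ring with residue field $\kappa$ is Gorenstein if the stable cohomology $\widehat{\Ext}{}^n(\kappa,\kappa)$ has finite rank for some $n$.

\begin{proposition}\label{prop:converse}
Let $X$ be quasi-projective over $k$. If the morphism spaces of $\Dsg(X)$ are finite-dimensional, then $X$ is Gorenstein and its singular locus is proper.
\end{proposition}

\begin{proof}
Let $x$ be a closed point and $F$ a resolution of $\kappa(x)$. By Lemma \ref{lem:sheaves}, $\cS(F,F)$ has quasi-coherent cohomology supported at $x$. Proposition \ref{prop:model}, which did not use the Gorenstein hypothesis, then identifies $\End_{\Dsg(X)}(\kappa(x))$ with $H^0$ of the complex $\cS\simeq\cH/\cI$ formed over $\cO_{X,x}$. By definition this is $\widehat{\Ext}{}^0(\kappa(x),\kappa(x))$. Hence $\cO_{X,x}$ is Gorenstein.

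Suppose that an irreducible component $Y$ of the singular locus is not proper. In a projective closure of $Y$, choose an integral closed curve which meets both $Y$ and the boundary. Its intersection $C$ with $Y$ is an affine curve which is closed in $X$. Let $\xi$ be its generic point. The ring $\cO_{X,\xi}$ is singular, so $\kappa(\xi)$ is nonzero in $\Dsg(\cO_{X,\xi})$. The composite
\[
\Gamma(C,\cO_C)\lto\End_{\Dsg(X)}(\cO_C)\lto\End_{\Dsg(\cO_{X,\xi})}(\kappa(\xi))
\]
factors through a ring homomorphism from the field $\kappa(\xi)$ to a nonzero ring, so it is injective. As $\Gamma(C,\cO_C)$ is infinite-dimensional, this is a contradiction.
\end{proof}

\end{document}
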